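\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{QM}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\Inf}{\operatorname{Inf}}
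\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Extreme points and approximate quasi-identities]{Extreme points and approximate quasi-identities of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the algebrization of an operator space $X$ by a contractive quasi-multiplier $z$ has a contractive approximate quasi-identity if and only if $eze=e$ for some extreme point $e$ of the unit ball of the second dual of $X$. This replaces a sufficient condition of Kaneda, which carried two additional hypotheses, by a characterization. We then allow norms larger than $1$. An approximate quasi-identity of an operator algebra that is bounded by $M<\sqrt2$ yields a quasi-identity of the second dual, and $\sqrt2$ is optimal. A quasi-identity of norm at most $M$ in the second dual yields a bounded approximate quasi-identity if $M$ is close to $1$, but need not do so if $M>\sqrt2$. We also answer two questions of Kaneda in the negative.
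\end{abstract}
\maketitle

\section{Introduction.}\label{section: intro}
The multiplications that turn an operator space $X$ into an operator algebra were determined by M.~Kaneda and V.~I.~Paulsen (\cite{KP}~Theorem~2.6). They are the mappings $m_z(x,y)=xzy$, where $z$ runs through the unit ball of the quasi-multiplier space $\Q(X)$. Prompted by a question of G.~K.~Pedersen, Kaneda \cite{K1} found that extreme points enter this correspondence through a weak kind of identity. He called a net $\{e_\alpha\}$ in a normed algebra $\A$ an \emph{approximate quasi-identity} if
\begin{equation}\label{eq:aqi}
\lim_\alpha\|(1-e_\alpha)a(1-e_\alpha)\|=0,\quad\forall a\in\A,
\end{equation}
and an element $e$ a \emph{quasi-identity} if $(1-e)\A(1-e)=\{0\}$.

His main theorem on this notion (\cite{K1}~Theorem~4.11~(1)) is a sufficient condition: $(X,m_z)$ has a contractive approximate quasi-identity provided that $z^*$ is an extreme point of the unit ball of the second dual $X''$, \emph{and} $z^*z$ is a left multiplier of $X$, \emph{and} $zz^*$ is a right multiplier of $X$. The first hypothesis is not necessary even in finite dimensions (\cite{K1}~Remark~4.8), and the other two can fail for an algebra with a contractive approximate left identity (\cite{K1}~Example~4.13). Later he proved that every $AW^*$-TRO, in particular every injective operator space, has an algebrization with a contractive quasi-identity \cite{K3}. We know of no earlier necessary and sufficient condition in the approximate case.\footnote{A revision of \cite{K1} was published as \cite{K2}. Our comparisons and statement numbers refer only to the text of \cite{K1}.}

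The obstacle is that (\ref{eq:aqi}) is quadratic in $e_\alpha$. One-sided approximate identities are transferred to the second dual by weak$^*$ limits and brought back by convex combinations, and neither operation respects (\ref{eq:aqi}). The multiplier hypotheses in \cite{K1} serve to split (\ref{eq:aqi}) into two linear conditions. We instead weaken (\ref{eq:aqi}) to a convex inequality, which passes freely between $\A$ and $\A''$, and then recover what was lost by a M\"obius transformation.

In Section~\ref{section: pre} we fix notation and collect three elementary lemmas. In Section~\ref{section: convex} we introduce the convex inequality, and prove that an operator algebra has a contractive approximate quasi-identity if and only if its second dual has a contractive quasi-identity.

Section~\ref{section: char} contains the main result, Theorem~\ref{th:main}: \emph{$(X,m_z)$ has a contractive approximate quasi-identity if and only if $eze=e$ for some extreme point $e$ of the unit ball of $X''$.} It follows that both multiplier hypotheses can be deleted from Kaneda's theorem, and that the remaining hypothesis is necessary whenever $z^*\in X''$. We also give characterizations by states and by one-sided ideals, and settle the two questions of \cite{K1} that were not treated in \cite{K3}.

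It is natural to expect that ``contractive'' can be replaced by ``bounded'', as it can for one-sided identities. In Section~\ref{section: bounded} we prove that an approximate quasi-identity bounded by $M<\sqrt2$ gives a quasi-identity of the second dual, and that the opposite passage is possible for $M$ close to $1$. In Section~\ref{section: counter} we show that the first statement fails at $M=\sqrt2$, and the second for every $M>\sqrt2$. Thus the expectation is false in both directions. We have not determined the best constant in the second statement.

\section{Preliminaries.}\label{section: pre}
Operator spaces and operator algebras are norm-closed, and $\Ball(Y)$ is the closed unit ball of $Y$. As in \cite{K1}, double primes denote second duals and the star denotes adjoints. Our general references are \cite{BL} and \cite{Pe}.

Let $\T(X)$ be the triple envelope of an operator space $X$, and $C^*(\partial X)$ its linking $C^*$-algebra. We identify $X''$ with the weak$^*$-closure of $X$ in the von Neumann algebra $C^*(\partial X)''$, and use the description
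$$\Q(X)=\{z\in(\T(X)^*)''\;;\;XzX\subset X\}$$
(\cite{K1}~Definition~3.1 and Proposition~3.2). Let $z\in\Ball(\Q(X))$. By separate weak$^*$-continuity, $X''zX''\subset X''$, and the second dual of the operator algebra $(X,m_z)$ is $(X'',m_z)$. We also recall that an operator algebra has at most one contractive quasi-identity, and that this element is an orthogonal projection (\cite{K1}~Proposition~4.4).

The following notation is attached to an operator algebra $\A$. Represent $\A$ on a Hilbert space, adding a one-dimensional summand on which $\A$ acts as zero, and let $\Br$ be the $C^*$-algebra generated by $\A$ and the identity operator $1$. Let $\Br''$ act on its universal Hilbert space $\Hi$. Let $\chi$ be the character of $\A''+\C1$ with kernel $\A''$, and put
$$G:=1+\A,\qquad G'':=1+\A''.$$
These sets are convex and closed under multiplication, and $G''$ is the weak$^*$-closure of $G$. For any operator $w$, any vector $\xi$, and any real $t$,
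\begin{equation}\label{eq:pick}
\|(1-tw)\xi\|^2-\|(t-w)\xi\|^2=(1-t^2)(\|\xi\|^2-\|w\xi\|^2).
\end{equation}

Our first lemma trades a bound on $e$ for a bound on $1-e$.

\begin{lemma}\label{lm:mobius}
Let $M>1$. For $x\in\A+\C1$ with $\|x\|\le M$, put $\mu_M(x):=(1-x)(1-M^{-2}x)^{-1}$. Then $\|\mu_M(x)\|\le M$, and the following hold.
\begin{enumerate}
\item If $x\in\A$, then $\mu_M(x)\in G$ and $\mu_M(x)=k(1-x)=(1-x)k$ with $\|k\|\le M/(M-1)$.
\item If $x\in G$, then $\mu_M(x)\in\A$ and $1-\mu_M(x)=kx=xk$ with $\|k\|\le2$.
\end{enumerate}
Hence $\A$ has an approximate quasi-identity bounded by $M$ if and only if there is a net $\{s_\alpha\}\subset G$, bounded by $M$, with $s_\alpha as_\alpha\to0$ for all $a\in\A$.
\end{lemma}
\begin{proof}
With $t=1/M$ and $w=tx$ we have $\mu_M(x)=M(t-w)(1-tw)^{-1}$, so the norm bound follows from (\ref{eq:pick}). Apply $\chi$ to locate $\mu_M(x)$. Take $k=(1-tw)^{-1}$ in (1), and $k=(1-t^2)(1-tw)^{-1}$ in (2).
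\end{proof}

The next lemma is the standard convexity argument behind Goldstine's theorem. We regard $\Br$ as a corner of $\M_2(\Br)$.

\begin{lemma}\label{lm:goldstine}
Let $\Lambda_1,\dots,\Lambda_n:\Br\to\M_2(\Br)$ be bounded real-linear mappings, extended weak$^*$-continuously to the second duals. If $s\in G''$ and $\|\Lambda_i(s)\|<c_i$ for all $i$, then there is a $u\in G$ with $\|\Lambda_i(u)\|<c_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $\Lambda:=(c_i^{-1}\Lambda_i)_i$, with values in the $\ell^\infty$-direct sum. If there is no such $u$, then the convex set $\Lambda(G)$ misses the open unit ball. So some functional $\varphi$ of norm $1$ satisfies $\re\varphi(\Lambda(u))\ge1$ for all $u\in G$. This inequality extends to $G''$, contradicting $\|\Lambda(s)\|<1$.
\end{proof}

Let $\Sigma$ be the set of states of $\Br$ that annihilate $\A$. It is nonempty, convex, and weak$^*$-compact. Define a seminorm on $\Br$ by
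$$|b|_\Sigma:=\sup\{\omega(b^*b)^{1/2}\;;\;\omega\in\Sigma\}.$$
Then $|cb|_\Sigma\le\|c\|\,|b|_\Sigma$ for $b,c\in\Br$, and
\begin{equation}\label{eq:variance}
1+|1-x|_\Sigma^2=|x|_\Sigma^2\le\|x\|^2,\quad\forall x\in G.
\end{equation}
The last lemma is proved by the projection argument familiar from distance formulas of Szeg\H{o} type.

\begin{lemma}\label{lm:szego}
For every $b\in\Br$, $\inf\{\|bg\|\;;\;g\in G\}\le|b|_\Sigma$.
\end{lemma}
\begin{proof}
The infimum is the distance $d$ from $b$ to $b\A$, and we may assume that $d>0$. By the Hahn-Banach theorem there are unit vectors $\xi,\eta$ in a representation of $\Br$ such that $\ip{b\xi}{\eta}=d$ and $\eta\perp b\A\xi$. Let $\xi'$ be the component of $\xi$ orthogonal to $\overline{\A\xi}$. Then $\ip{b\xi'}{\eta}=d$, and $\A\xi'\subset\overline{\A\xi}\perp\xi'$. So $\xi'/\|\xi'\|$ defines a state in $\Sigma$, and $d\le\|b\xi'\|\le|b|_\Sigma$.
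\end{proof}

The algebra $\A^*$ of adjoints has the same $\Br$ and $\Sigma$. Applying the lemma to it gives $\inf\{\|gb\|\;;\;g\in G\}\le|b^*|_\Sigma$.

\section{A convex substitute for the quasi-identity equation}\label{section: convex}
\begin{definition}\label{def:K}
For $a\in\Ball(\A)$ and $s\in\Br''$, let
$$\Lambda_a(s):=\left[\begin{matrix}1&a^*\\a&1\end{matrix}\right]^{1/2}\left[\begin{matrix}s&0\\0&s^*\end{matrix}\right].$$
For $M\ge1$, let $\K_M:=\{s\in G''\;;\;\|\Lambda_a(s)\|\le M,\ \forall a\in\Ball(\A)\}$.
\end{definition}
The mapping $\Lambda_a$ is real-linear and weak$^*$-continuous, and $\|\Lambda_0(s)\|=\|s\|$. Hence $\K_M$ is convex and weak$^*$-compact. On the other hand, $\Lambda_a$ detects the quadratic expression $sas$, because for $\xi,\eta\in\Hi$,
\begin{equation}\label{eq:Lambda}
\|\Lambda_a(s)(\xi\oplus\eta)\|^2=\|s\xi\|^2+\|s^*\eta\|^2+2\re\ip{sas\xi}{\eta}.
\end{equation}
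In particular,
\begin{equation}\label{eq:Lambda2}
\|\Lambda_a(s)\|^2\le\|s\|^2+\|sas\|.
\end{equation}
Note that $1\in\K_{\sqrt2}$ for every $\A$, so the definition can carry information only for $M<\sqrt2$.

\begin{lemma}\label{lm:nonempty}
Let $M\ge1$. If $\A$ has an approximate quasi-identity bounded by $M$, or if $\A''$ has a quasi-identity of norm at most $M$, then $\K_M\ne\varnothing$.
\end{lemma}
\begin{proof}
Let $M>1$. In the first case, (\ref{eq:Lambda2}) shows that any weak$^*$ accumulation point of the net $\{s_\alpha\}$ of Lemma~\ref{lm:mobius} lies in $\K_M$. In the second case, Lemma~\ref{lm:mobius} applied to $\A''$ gives an $s\in G''$ with $\|s\|\le M$ and $s\A''s=\{0\}$, and then $s\in\K_M$. The case $M=1$ follows by compactness, since $\K_1=\bigcap_{M>1}\K_M$.
\end{proof}

\begin{lemma}\label{lm:contract}
Let $M>1$ and $0\le t<1$, and let $s\in G''$ with $\|s\|\le M$. Put $w:=s/M$ and $T:=(M-t)w(1-tw)^{-1}$. Then $T\in G''$, and $T\in G$ if $s\in G$. Moreover, for every $a\in\Ball(\A)$ with $\|\Lambda_a(s)\|\le M$,
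$$\|T\|\le\frac{M-t}{1-t}\quad\text{and}\quad\|TaT\|\le\frac{(M-t)^2}{1-t^2}.$$
\end{lemma}
\begin{proof}
Since $\chi(w)=1/M$, we have $\chi(T)=1$. The bound on $\|T\|$ is clear. By (\ref{eq:Lambda}) and then (\ref{eq:pick}),
\begin{align*}
2\re\ip{waw\xi}{\eta}&\le(\|\xi\|^2-\|w\xi\|^2)+(\|\eta\|^2-\|w^*\eta\|^2)\\
&\le\frac{\|(1-tw)\xi\|^2+\|(1-tw^*)\eta\|^2}{1-t^2}.
\end{align*}
Substitute $\xi=(1-tw)^{-1}\xi'$ and $\eta=(1-tw^*)^{-1}\eta'$, where $\xi',\eta'$ are arbitrary unit vectors. This gives $\|(1-tw)^{-1}waw(1-tw)^{-1}\|\le(1-t^2)^{-1}$.
\end{proof}

\begin{lemma}\label{lm:start}
Let $0<\kappa<1$, and suppose that $\K_{M'}\ne\varnothing$ for some $M'<1+\kappa^2$. Then for each finite set $S\subset\A$ there is a $T\in G$ with $\|T\|\le1+\kappa$ and $\|TaT\|\le4\kappa\|a\|$ for all $a\in S$.
\end{lemma}
\begin{proof}
We may assume that $S$ consists of elements of norm $1$. Put $M:=1+\kappa^2$. By Lemma~\ref{lm:goldstine} there is an $s\in G$ with $\|\Lambda_a(s)\|<M$ for all $a\in S\cup\{0\}$. Apply Lemma~\ref{lm:contract} with $t=1-\kappa$. The two bounds become $1+\kappa$ and $\kappa(1+\kappa)^2/(2-\kappa)\le4\kappa$.
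\end{proof}

\begin{theorem}\label{th:bidual}
For an operator algebra $\A$, the following are equivalent:
\begin{enumerate}
\item[(i)]$\A$ has a contractive approximate quasi-identity;
\item[(ii)]$\A''$ has a contractive quasi-identity;
\item[(iii)]$\K_1\ne\varnothing$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of (i) and (ii) implies (iii) by Lemma~\ref{lm:nonempty}.

\underline{(iii)$\Rightarrow$(ii):} Let $s\in\K_1$. By the mean ergodic theorem, the Ces\`aro means of the powers of the contraction $s$ converge strongly to the projection $q$ onto $\ker(1-s)=\ker(1-s^*)$. So $q\in G''$. For $\xi,\eta\in q\Hi$, Equation~(\ref{eq:Lambda}) gives $\re\ip{a\xi}{\eta}\le0$ for all $a\in\Ball(\A)$. Hence $q\A q=\{0\}$, and so $q\A''q=\{0\}$. Thus the projection $1-q\in\A''$ is a quasi-identity.

\underline{(iii)$\Rightarrow$(i):} Given a finite set $S\subset\A$ and $0<\kappa<1$, take $T$ as in Lemma~\ref{lm:start}, and put $e':=\mu_{1+\kappa}(T)\in\A$. By Lemma~\ref{lm:mobius}, $\|e'\|\le1+\kappa$ and $\|(1-e')a(1-e')\|\le16\kappa\|a\|$ for $a\in S$. The contraction $e:=e'/(1+\kappa)$ is within $\kappa$ of $e'$, so $\|(1-e)a(1-e)\|\le21\kappa\|a\|$ for $a\in S$. These elements $e$, indexed by $(S,\kappa)$, form the required net.
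\end{proof}

\section{Characterization theorems}\label{section: char}
We can now prove the main result. The perturbation argument in its proof goes back to Kadison \cite{Kad}, and was used for exact quasi-identities in \cite{K1}~Theorem~4.7 and Corollary~4.9.

\begin{theorem}\label{th:main}
Let $X$ be an operator space and $z\in\Ball(\Q(X))$. Then the following are equivalent:
\begin{enumerate}
\item[(i)]$(X,m_z)$ has a contractive approximate quasi-identity;
\item[(ii)]$(X'',m_z)$ has a contractive quasi-identity;
\item[(iii)]there is an $e\in\ext(\Ball(X''))$ with $eze=e$.
\end{enumerate}
In this case the element $e$ in (iii) is unique and is the quasi-identity in (ii). It is a partial isometry with $ee^*=ez$ and $e^*e=ze$.
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) is Theorem~\ref{th:bidual}. Suppose that $e\in\Ball(X'')$ and $eze=e$. Then $ze$ is a contractive idempotent, hence a projection, and $e$ vanishes on its kernel. For $\xi$ in its range, $\|\xi\|=\|ze\xi\|\le\|e\xi\|\le\|\xi\|$. So $e$ is a partial isometry with $e^*e=ze$. Taking adjoints in this argument gives $ee^*=ez$. Consequently, for $x\in X''$,
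\begin{equation}\label{eq:corner}
(1-ee^*)x(1-e^*e)=x-ezx-xze+ezxze\in X'',
\end{equation}
and $e$ is a quasi-identity of $(X'',m_z)$ exactly when all these elements vanish.

\underline{(ii)$\Rightarrow$(iii):} A contractive quasi-identity $e$ is idempotent, that is, $eze=e$. Let $y\in X''$ with $\|e\pm y\|\le1$. Then $e^*e+y^*y\le1$ and $ee^*+yy^*\le1$, so $y=(1-ee^*)y(1-e^*e)=0$. Thus $e$ is extreme.

\underline{(iii)$\Rightarrow$(ii):} Let $x\in\Ball(X'')$, and let $y$ be the element (\ref{eq:corner}). Since $e^*y=0$ and $ye^*=0$, we have $\|e\pm y\|\le1$, and so $y=0$. Thus $e$ is a contractive quasi-identity, which also proves its uniqueness.
\end{proof}

\begin{corollary}\label{cor:extreme}
Let $X$ be an operator space and $z\in\Ball(\Q(X))$. Then $z^*\in\ext(\Ball(X''))$ if and only if $z^*\in X''$ and $(X,m_z)$ has a contractive approximate quasi-identity. In particular, if $X$ is a TRO, then $(X,m_z)$ has a contractive approximate quasi-identity if and only if $z^*\in\ext(\Ball(X''))$.
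\end{corollary}
\begin{proof}
\underline{$\Rightarrow$:} The element $y:=z^*-z^*zz^*$ lies in $X''$. Also $\|z^*\pm y/2\|\le1$, because $0\le t\pm t(1-t^2)/2\le1$ on $[0,1]$. So $y=0$, and $e=z^*$ satisfies Theorem~\ref{th:main}~(iii).

\underline{$\Leftarrow$:} Let $e$ be as in Theorem~\ref{th:main}. Then $z^*e^*e=(ez)^*e=e$, and similarly $ee^*z^*=e$. Therefore $z^*-e=(1-ee^*)z^*(1-e^*e)$, which is $0$ since $z^*\in X''$.

If $X$ is a TRO, then $\T(X)=X$, so $z^*\in X''$ automatically.
\end{proof}

The property can also be recognized without quasi-multipliers. Condition (ii) below is an analogue of the Bishop-de~Leeuw description of the Choquet boundary of a uniform algebra \cite{BdL}. For (iii) we use Hay's theorem \cite{H} in the form of \cite{BHN}~Theorem~2.4: if a projection $p\in\A''$ is open in $\Br''$, then $\A$ has a closed left ideal $L$ with a contractive approximate right identity and a closed right ideal $R$ with a contractive approximate left identity such that $L''=\A''p$ and $R''=p\A''$.

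\begin{corollary}\label{cor:ideal}
For an operator algebra $\A$, the following are equivalent:
\begin{enumerate}
\item[(i)]$\A$ has a contractive approximate quasi-identity;
\item[(ii)]$\Sigma$ is a face of the state space of $\Br$;
\item[(iii)]$\A=L+R$, where $L$ is a closed left ideal with a contractive approximate right identity and $R$ is a closed right ideal with a contractive approximate left identity.
\end{enumerate}
\end{corollary}
\begin{proof}
We use the standard correspondence between weak$^*$-closed faces of the state space, open projections, and closed left ideals of $\Br$ (\cite{Pe}~Sections~3.10 and 3.11).

\underline{(i)$\Rightarrow$(ii), (iii):} Let the projection $p$ be the contractive quasi-identity of $\A''$. A state in $\Sigma$ vanishes at $p$. Conversely, if a state $\omega$ vanishes at $p$, then $\omega(a)=\omega((1-p)a(1-p))=0$ for $a\in\A$. So $\Sigma$ is the face $\{\omega\;;\;\omega(p)=0\}$. Since it is weak$^*$-closed, $p$ is open. Take $L$ and $R$ as above. The second adjoint of the addition mapping $L\oplus R\to\A$ is onto, because $a=ap+pa(1-p)$ for $a\in\A''$. Hence so is the mapping itself.

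\underline{(iii)$\Rightarrow$(i):} Weak$^*$ accumulation points of the two approximate identities are contractive idempotents, hence projections, in $\A''$. Their supremum $p$ lies in $\A''$, and $L(1-p)=(1-p)R=\{0\}$. So $p$ is a quasi-identity of $\A''$, and Theorem~\ref{th:bidual} applies.

\underline{(ii)$\Rightarrow$(i):} Let $J:=\{b\in\Br\;;\;|b|_\Sigma=0\}$ be the left ideal corresponding to the face $\Sigma$. The annihilator of $J+J^*$ is the linear span of $\Sigma$, so $\A\subset\overline{J+J^*}$. Given $a_1,\dots,a_n\in\A$ and $0<\delta<1$, choose $b_i,c_i\in J$ with $\|a_i-b_i-c_i^*\|<\delta$. The element $(1+\delta^{-2}\sum_ib_i^*b_i)^{1/2}$ has seminorm $1$. So Lemma~\ref{lm:szego} gives an $r\in G$ with $\|r\|\le1+\delta$ and $\|b_ir\|\le2\delta$ for all $i$. By symmetry there is an $l\in G$ with $\|l\|\le1+\delta$ and $\|lc_i^*\|\le2\delta$. Then $s:=rl$ satisfies $\|s\|\le(1+\delta)^2$ and $\|sa_is\|\le4\|la_ir\|\le48\delta$. By (\ref{eq:Lambda2}), an accumulation point of the resulting net lies in $\K_1$.
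\end{proof}

\begin{remark}\label{rm:spatial}
Theorem~4.11 of \cite{K1} also asserts a version in which $X''$ is replaced by the weak$^*$-closure of $X$ in a faithful nondegenerate representation of $C^*(\partial X)$. That version is false, even with the multiplier hypotheses. Let $X$ consist of the disc algebra functions that vanish at $0$. Then $\T(X)$ is the algebra of continuous functions on the circle, and $z=1$ gives the pointwise product. Represent $\T(X)$ faithfully on $\ell^2$ of the roots of unity. The functions $\lambda\mapsto\lambda^{n!}$ converge strongly to $1$, so the unitary $z^*$ lies in the weak$^*$-closure of $X$. But every product in $X$ has derivative $0$ at the origin, so $X$ has no approximate quasi-identity.
\end{remark}

Three questions are posed near the end of Section~4 of \cite{K1}. The first, on injective operator spaces, was answered affirmatively in \cite{K3}. The other two ask whether $\Ball(\Q(X))$ always has an extreme point, and whether every TRO has an algebrization with a contractive approximate quasi-identity. One example answers both negatively.

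\begin{example}\label{ex:hopf}
Let $P:S^2\to\M_2(\C)$ be the rank-one projection onto the Hopf line bundle, and let $X$ be the TRO of continuous columns $x:S^2\to\C^2$ with $Px=x$. The columns $x_1,x_2$ of $P$ satisfy $\sum_ix_i^*x_i=1$ and $\sum_ix_ix_i^*=P$, and these are the identities of $X^*X$ and $XX^*$. Hence every $z\in\Q(X)$ satisfies $z=\sum_{i,j}x_i^*(x_izx_j)x_j^*\in X^*$, and so $\Q(X)=X^*$.

The bundle is nontrivial, so each $z\in\Ball(\Q(X))$ vanishes at some point $t_0$. Adding and subtracting a small section supported near $t_0$ shows that $z$ is not extreme. Also, all products in $(X,m_z)$ vanish at $t_0$, while some element of $X$ does not. So $(X,m_z)$ has no approximate quasi-identity, bounded or not.
\end{example}

\section{Bounded approximate quasi-identities}\label{section: bounded}
Both implications between (i) and (ii) of Theorem~\ref{th:bidual} survive some relaxation of the norm bound.

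\begin{theorem}\label{th:root2}
Let $1\le M<\sqrt2$. If an operator algebra $\A$ has an approximate quasi-identity bounded by $M$, then $\A''$ has a quasi-identity of norm at most $7/(2-M^2)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:bidual} we may assume that $M>1$. Take $s\in\K_M$ by Lemma~\ref{lm:nonempty}, and apply Lemma~\ref{lm:contract} with $t=1/M$. We obtain a $T\in G''$ with $\|T\|\le M+1$ and
$$\|TaT\|\le c\|a\|,\qquad\text{where }c:=M^2-1<1.$$
This holds for $a\in\A$, and hence for $a\in\A''$ by Goldstine's theorem. Since $1-T^2\in\A''$, iteration gives
$$\|T^{2j}-T^{2j+2}\|=\|T^j(1-T^2)T^j\|\le c^j\|1-T^2\|\le7c^j.$$
So $T^{2j}$ converges in norm to some $q\in G''$ with $\|1-q\|\le7/(1-c)$. For $a\in\A''$ we have $qaq=\lim_jT^{2j}aT^{2j}=0$.
\end{proof}

In the opposite direction, iterating Lemma~\ref{lm:start} makes the error small but lets the norms grow. We keep them under control by a majority vote among four approximate solutions.

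\begin{theorem}\label{th:stable}
For every $N>1$ there is an $M>1$ with the following property. If $\A$ is any operator algebra such that $\A''$ has a quasi-identity of norm at most $M$, then $\A$ has an approximate quasi-identity bounded by $N$.
\end{theorem}
\begin{proof}
We fix $0<v<1/2$ with $1+v^2\le N$, so small that $C^2v^2<1/2$, where $C$ is the absolute constant in Step~3. For $0<\delta\le1$, consider the statement
\begin{quote}
$P(\delta)$: for each finite $S\subset\A$ there are $l,r\in G$ with $\|l\|^2,\|r\|^2\le1+v^2$ and $\|lar\|\le\delta\|a\|$ for all $a\in S$.
\end{quote}
We will show that if $M^4<1+v^4$, then $P(\delta)$ implies $P(C_v\delta^2)$ whenever $C_v\delta^2\le1$, where $C_v:=3136/v^2$.

This suffices. Choose $\kappa>0$ with $4\kappa C_v\le1/2$ and $(1+\kappa)^2\le1+v^2$, and require also that $M<1+\kappa^2$. Lemmas~\ref{lm:nonempty} and~\ref{lm:start} give $P(4\kappa)$, and so $P(\delta)$ holds for every $\delta$. The element $s:=rl$ satisfies $\|s\|\le N$ and $\|sas\|\le2\|lar\|$, and Lemma~\ref{lm:mobius} finishes the proof.

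\underline{Step 1:} By Lemma~\ref{lm:mobius} there is an $s_0\in G''$ with $\|s_0\|\le M$ and $s_0\A''s_0=\{0\}$. Since $s_0(1-s_0)s_0=0$, the element $q:=s_0^2\in G''$ is idempotent. It satisfies $q\A q=\{0\}$ and $\|q\|^2<1+v^4$. We claim that
\begin{equation}\label{eq:near}
\|(1-x)q\|<4v\ \text{ and }\ \|q(1-x)\|<4v\quad\text{if }x\in G,\ \|x\|^2\le1+4v^2.
\end{equation}
Let $\xi\in q\Hi$ be a unit vector, and put $\zeta:=(x-1)\xi$. Then $q\zeta=0$, so the distance from $\xi$ to $\C\zeta$ is at least $1/\|q\|$. Hence $|\ip{\xi}{\zeta}|\le v^2\|\zeta\|$, and
$$1+4v^2\ge\|\xi+\zeta\|^2\ge1-2v^2\|\zeta\|+\|\zeta\|^2.$$
It follows that $\|\zeta\|\le2v+2v^2\le3v$. Since $\|q\|<4/3$, this proves the first inequality. The second is obtained from adjoints.

\underline{Step 2:} Assume $P(\delta)$, and let $S\subset\A$ be finite. For $i=1,2,3,4$ in turn we choose $u_i,l_i,r_i\in G$, and put $x_i:=u_ir_i$ and $y_i:=l_iu_i$. For a set $I$ of indices, $x_I$ is the product of the $x_i$, $i\in I$, in increasing order, and $y_I$ is the product of the $y_i$ in decreasing order. Empty products are $1$.

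First use (\ref{eq:near}) and Lemma~\ref{lm:goldstine} to choose $u_i$ with
$$\|u_i\|^2<1+v^4,\qquad\|(1-x_j)u_i\|<4v,\qquad\|u_i(1-y_j)\|<4v\qquad(j<i).$$
Then choose $l_i,r_i$ by applying $P(\delta)$ to the finite set
$$\{u_iy_Iax_Ju_i\;;\;a\in S,\ I,J\subset\{1,\dots,i-1\}\}.$$
We have $\|x_i\|^2,\|y_i\|^2\le1+4v^2\le2$, so (\ref{eq:near}) is available at the later stages. Define elements of $G$ by
$$x:=\sum_{|J|=3}x_J-3x_{\{1,2,3,4\}},\qquad y:=\sum_{|I|=3}y_I-3y_{\{1,2,3,4\}}.$$
Build up $y_Iax_J$ from the inside, where $a\in S$. An index in $I\cap J$ multiplies the norm by at most $2\delta$, and any other index by at most $2$. All the sets $I,J$ that occur in $y$ and $x$ satisfy $|I\cap J|\ge2$. Therefore
\begin{equation}\label{eq:error}
\|yax\|\le7^2\cdot16\,\delta^2\|a\|=784\,\delta^2\|a\|,\quad\forall a\in S.
\end{equation}

\underline{Step 3:} Expand $x$ in terms of $d_i:=1-x_i$. The constant term is $1$, and the linear terms cancel. So $1-x$ is a fixed linear combination of increasing products of at least two of the $d_i$. Each of these ends in some $d_jd_i$ with $j<i$, and
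$$d_jd_i=d_j(1-u_i)+d_ju_i(1-r_i).$$
By (\ref{eq:variance}), $|1-u_i|_\Sigma\le v^2$ and $|1-r_i|_\Sigma\le v$. Since $\|d_j\|\le3$ and $\|d_ju_i\|<4v$, we get $|d_jd_i|_\Sigma\le7v^2$. Hence $|1-x|_\Sigma\le Cv^2$ for an absolute constant $C$. By (\ref{eq:variance}) again, $b:=(x^*x+v^2/2)^{1/2}$ satisfies
$$|b|_\Sigma^2\le1+C^2v^4+v^2/2<1+v^2.$$
Lemma~\ref{lm:szego} gives a $g\in G$ with $\|bg\|^2\le1+v^2$. Then $\|xg\|^2\le1+v^2$ and $\|g\|\le2/v$. The same argument for $y^*$ gives a $g'\in G$ with $\|g'y\|^2\le1+v^2$ and $\|g'\|\le2/v$. By (\ref{eq:error}), the elements $l:=g'y$ and $r:=xg$ establish $P(C_v\delta^2)$.
\end{proof}

\section{Counterexamples for larger norms}\label{section: counter}
This section is devoted to the following theorem.

\begin{theorem}\label{th:counter}
\begin{enumerate}
\item There is an operator algebra with an approximate quasi-identity of norm $\sqrt2$ whose second dual has no quasi-identity, and indeed no approximate quasi-identity. Thus the range of $M$ in Theorem~\ref{th:root2} is optimal.
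\item For each $M>\sqrt2$ there is an operator algebra with no bounded approximate quasi-identity whose second dual has a quasi-identity of norm at most $M$.
\end{enumerate}
\end{theorem}

Both algebras come from one construction. Let $\varepsilon>0$ and $n\in\N\cup\{\infty\}$. Put $b_0:=(1,0)$ and $b_1:=(1,\varepsilon)$ in $\C^2$. Let $V_n$ be the Hilbert space tensor product of $n$ copies of $\C^2$, stabilized by $b_0$ if $n=\infty$. It has an orthonormal basis $\{\xi_K\}$ indexed by the finite sets $K$ of positions, where $\xi_K$ has the factor $(0,1)$ at the positions in $K$ and $b_0$ elsewhere. Put $\Omega:=\xi_\varnothing$, and define
$$\pi:=\left[\begin{matrix}1&0\\0&0\end{matrix}\right],\qquad\tau:=\left[\begin{matrix}1&0\\\varepsilon&0\end{matrix}\right],\qquad\sigma_k:=\pi^{\otimes(k-1)}\otimes\tau\otimes1\otimes1\otimes\cdots.$$
Since $\pi\tau=\pi$ and $\tau^2=\tau$, we have $\sigma_k\sigma_j=\sigma_k$ for $j\le k$. Also $\sigma_k^*\Omega=\Omega$ and $\|1-\sigma_k\|=\sqrt{1+\varepsilon^2}$.

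Call a bounded elementary tensor $Z=\bigotimes_j\zeta_j$ \emph{admissible} if $\ip{\zeta_jb_1}{b_1}=0$, equivalently $\tau^*\zeta_j\tau=0$, for every $j$. On $V_n\oplus V_n$, let
$$e_k:=\left[\begin{matrix}1-\sigma_k^*&0\\0&1-\sigma_k\end{matrix}\right],\qquad a_Z:=\left[\begin{matrix}0&Z\\0&0\end{matrix}\right].$$
For a nonempty finite set $I$ of positions, let $\D_I$ be the algebra generated by the $e_j$ with $j\in I$ and all $a_Z$ with $Z$ admissible.

\begin{lemma}\label{lm:model}
If $k\ge\max I$, then $(1-e_k)\D_I(1-e_k)=\{0\}$.
\end{lemma}
\begin{proof}
Elements of $\D_I$ are upper triangular. Their diagonal entries are killed because $\sigma_k(1-\sigma_j)=0$ for $j\in I$. Their off-diagonal entries are linear combinations of operators $w^*Zw'$, where $w,w'$ are possibly empty words in the $\sigma_j$, $j\in I$. The operator $\sigma_k^*w^*Zw'\sigma_k$ is an elementary tensor whose $k$-th factor is $\tau^*\zeta_k\tau=0$.
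\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}~(1)]
Take $\varepsilon=1$ and $n=\infty$. The unitary $Z:=\bigotimes_j\operatorname{diag}(1,-1)$ is admissible and fixes $\Omega$. Let $\A$ be the closed algebra generated by $a_Z$ and all the $e_k$. By Lemma~\ref{lm:model}, $\{e_k\}$ is an approximate quasi-identity of $\A$, and $\|e_k\|=\sqrt2$.

We have $\sigma_k\Omega=\Omega+\xi_{\{k\}}$, and $\sigma_k\xi_K=0$ if $K\ne\varnothing$ and $k>\max K$. So $\sigma_k$ converges weak$^*$ to the projection $E$ onto $\C\Omega$. Let $\W$ be the range of the weak$^*$-continuous homomorphism $\A''\to\B(V_\infty\oplus V_\infty)$ that extends the inclusion. Then $\W$ contains $1-(E\oplus E)$, and hence contains
$$c:=(E\oplus E)a_Z(E\oplus E)=\left[\begin{matrix}0&E\\0&0\end{matrix}\right]\ne0.$$
Since $\sigma_k^*E=E=E\sigma_k$, the element $c$ annihilates the generators of $\A$ on both sides. So it annihilates $\W$, and $(1-e)c(1-e)=c$ for every $e\in\W$. Thus $\W$ has no approximate quasi-identity, and therefore neither has $\A''$.
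\end{proof}

For (2), let $n$ be finite and $\varepsilon>1$, and fix $\theta$ with $1/\varepsilon<\theta<1$. For $f=\sum_Kf_K\xi_K\in V_n$, put
$$\Inf_j(f):=\sum_{K\ni j}\theta^{2|K|}|f_K|^2.$$
Then
\begin{equation}\label{eq:total}
\sum_j\Inf_j(f)\le C_\theta\|f\|^2,\qquad\text{where }C_\theta:=\max_{k\in\N}k\theta^{2k}.
\end{equation}

We need two facts about a family $\U$ of subsets of $\{1,\dots,n\}$. Let $\Pb_p$ be the law of a random set $Y$ that contains each position independently with probability $p$. Let $I_p(\U)$ be the expected number of positions $j$ such that exactly one of $Y\cup\{j\}$ and $Y\setminus\{j\}$ is in $\U$.
\begin{itemize}
\item (Margulis-Russo; \cite{OD}~Section~8.4.) If $\U$ is closed under supersets, then $\frac{d}{dp}\Pb_p(\U)=I_p(\U)$.
\item (Friedgut \cite{F}; \cite{OD}~Section~10.3.) Given $p_0,B,\rho>0$, there is an $m$, independent of $n$, with the following property. If $p_0\le p\le1/2$ and $I_p(\U)\le B$, then $\Pb_p(\U\triangle\U')\le\rho$ for some family $\U'$ whose membership depends on at most $m$ positions.
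\end{itemize}
The idea of combining these to study intersecting families is taken from Dinur and Safra \cite{DS}.

\begin{lemma}\label{lm:influence}
For each $N\ge1$ there is a $\delta>0$, independent of $n$, with the following property. Let $f,g\in V_n$ have norm at most $N$, and suppose that $f_\varnothing=g_\varnothing=1$ and $\ip{Zf}{g}=0$ for all admissible $Z$. Then $\Inf_j(f)+\Inf_j(g)>\delta$ for some $j$.
\end{lemma}
\begin{proof}
Let $b_J$ be the tensor with the factor $b_1$ at the positions in $J$ and $b_0$ elsewhere. These tensors form a basis of $V_n$. Write $f=\sum_J\alpha_Jb_J$ and $g=\sum_J\beta_Jb_J$, so that $f_K=\varepsilon^{|K|}\sum_{J\supset K}\alpha_J$.

The four numbers $\ip{\zeta b_i}{b_{i'}}$, $i,i'\in\{0,1\}$, can be prescribed arbitrarily by the choice of $\zeta\in\M_2(\C)$. So if $J\cap J'=\varnothing$, there is an admissible $Z$ with $\ip{Zf}{g}=\alpha_J\overline{\beta_{J'}}$, and this product must be $0$. Let $\U$ consist of the supersets of the sets $J$ with $\alpha_J\ne0$, and define $\V$ likewise from $g$. The complement of a member of $\U$ is never in $\V$. By symmetry we may therefore assume that $\Pb_{1/2}(\U)\le1/2$.

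Put $p_0:=(1+\theta^2\varepsilon^2)^{-1}<1/2$ and $B:=(1/2-p_0)^{-1}$. By the Margulis-Russo formula and the mean value theorem, there is a $p\in[p_0,1/2]$ with $I_p(\U)\le B$. By monotonicity, $\Pb_p(\U)\le1/2$. Choose $\rho>0$ with $\rho+N\sqrt\rho<1/4$. Let $m\ge1$ and $\U'$ be given by Friedgut's theorem, and put $\delta:=1/(16m)$.

The function $\varphi(Y):=\sum_{J\subset Y}\alpha_Jp^{-|J|}$ vanishes outside $\U$. Let $h_j(Y):=(1_{j\in Y}-p)/\sqrt{p(1-p)}$. The products $h_K:=\prod_{j\in K}h_j$ form an orthonormal basis of $L^2(\Pb_p)$. We have $p^{-1}1_{j\in Y}=1+\gamma h_j$, where $\gamma:=\sqrt{(1-p)/p}\le\theta\varepsilon$. Hence
$$\varphi=\sum_K(\gamma/\varepsilon)^{|K|}f_Kh_K,$$
so $\Ex\varphi=1$ and $\|\varphi\|_2\le N$.

Suppose that $\Inf_j(f)\le\delta$ for all $j$. Let $\psi$ be obtained by averaging $\varphi$ over the positions on which $\U'$ depends. Then $\|\varphi-\psi\|_2^2\le m\delta$, and $\psi$ has mean $1$ and is independent of the event $\U'$. Writing $\mathbf 1$ for the indicator of the complement of $\U'$, we obtain
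$$\tfrac12-\rho\le\Ex\mathbf 1=\Ex(\psi\mathbf 1)\le|\Ex(\varphi\mathbf 1)|+\sqrt{m\delta}\le N\sqrt\rho+\tfrac14,$$
because $\varphi\mathbf 1$ vanishes outside $\U\setminus\U'$. This contradicts the choice of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}~(2)]
Take $\varepsilon:=\sqrt{M^2-1}>1$. Let $\Delta_n$ be the simplex of probability vectors $t=(t_1,\dots,t_n)$, and let
$$\A_n:=\{x\in C(\Delta_n,\B(V_n\oplus V_n))\;;\;x(t)\in\D_{\supp t},\ \forall t\in\Delta_n\}.$$
This is an operator algebra containing the constant functions $a_Z$. Let $\A$ be the $c_0$-direct sum of the $\A_n$, $n\in\N$.

The functions $u_k(t):=\sum_jk^jt_je_j\big/\sum_jk^jt_j$ lie in $\A_n$, have norm at most $M$, and converge pointwise to $e_{\max\supp t}$ as $k\to\infty$. Let $x\in\A_n$. By Lemma~\ref{lm:model} and dominated convergence, $(1-u_k)x(1-u_{k'})\to0$ weakly as $k,k'\to\infty$. By separate weak$^*$-continuity, a weak$^*$ accumulation point of $\{u_k\}$ is a quasi-identity of $\A_n''$. So $\A''$, which is the $\ell^\infty$-direct sum of the $\A_n''$, has a quasi-identity of norm at most $M$.

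Suppose that $\A$ has a bounded approximate quasi-identity. Then there is an $N$ such that each $\A_n$ has an approximate quasi-identity $\{w_\lambda\}$ with $\|1-w_\lambda\|\le N$. Let $\delta$ be given by Lemma~\ref{lm:influence}, and fix $n$. Write the diagonal entries of $1-w_\lambda(t)$ as $y_\lambda(t)^*$ and $x_\lambda(t)$, and put
$$f_\lambda(t):=x_\lambda(t)\Omega,\qquad g_\lambda(t):=y_\lambda(t)\Omega.$$
These vectors depend continuously on $t$ and have norm at most $N$. Their coefficient at $\Omega$ is $1$, since $\sigma_j^*\Omega=\Omega$. They lie in the span of the $\xi_K$ with $K\subset\supp t$, since this span is invariant under $\sigma_j$ for $j\in\supp t$. For each admissible $Z$, uniformly in $t$,
$$|\ip{Zf_\lambda(t)}{g_\lambda(t)}|\le\|(1-w_\lambda)a_Z(1-w_\lambda)\|\to0.$$
By Lemma~\ref{lm:influence} and compactness in the finite-dimensional space $V_n\oplus V_n$, there is a $\lambda$ for which the closed sets
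$$F_j:=\{t\in\Delta_n\;;\;\Inf_j(f_\lambda(t))+\Inf_j(g_\lambda(t))\ge\delta\},\qquad1\le j\le n,$$
cover $\Delta_n$. If $t_j=0$, then $t\notin F_j$. So the face of $\Delta_n$ spanned by the vertices in a set $I$ is covered by the $F_j$ with $j\in I$. By the Knaster-Kuratowski-Mazurkiewicz theorem \cite{KKM}, all the $F_j$ have a common point. At that point (\ref{eq:total}) gives $n\delta\le2C_\theta N^2$, which is false for large $n$.
\end{proof}

\begin{remark}
Let $M_0$ be the supremum of the numbers $M$ such that a quasi-identity of norm at most $M$ in the second dual of an operator algebra always yields a bounded approximate quasi-identity. Theorems~\ref{th:stable} and~\ref{th:counter} show that $1<M_0\le\sqrt2$. We do not know the value of $M_0$.
\end{remark}

\end{document}
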